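\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\def\<{\langle}
\def\>{\rangle}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\D{{\mathbb D}}
\def\ep{\varepsilon}
\def\dv{\operatorname{div}}
\def\tr{\operatorname{tr}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{\textbf{Characterization and lower bounds for the densities\\ of non degenerate Wiener functionals}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parindent 0pt
\parskip 4pt

\textbf{Abstract.}
We determine which probability measures on $\R^d$ are laws of non degenerate Wiener functionals. For smooth functionals, they are the measures whose density $p$ has two properties: every power $p^\theta$, $\theta>0$, is a Schwartz function, and for every $\ep>0$ any two points $x,y$ can be joined by a path on which $p\geq c_\ep(p(x)\wedge p(y))^{1+\ep}$. We give the corresponding characterization for each finite order of differentiability $k\geq2$, with polynomial control of the norms, and we show that $d+2$ Gaussian variables always suffice. We also prove two-sided Gaussian bounds under ellipticity conditions which involve no filtration. In particular, we extend the bounds of Nourdin and Viens to random vectors.

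\medskip

\textbf{Keywords}: Malliavin calculus, non degenerate functionals, positivity and lower bounds for the density, transport of measures, Stein kernels.

\medskip

\textbf{2020 MSC}: 60H07, 60E15.

\section{Introduction}

We want to describe the law of a Wiener functional $F$ of which one only knows that it is smooth and non degenerate in the sense of Malliavin. To see what is at stake, take $F=X_T$, where $X$ is a diffusion satisfying H\"ormander's condition. Malliavin's theorem provides a density $p$ in the Schwartz space, and its proof uses only smoothness and non degeneracy. The usual results on the set $\{p>0\}$ and on the size of $p$ need more: they rely on the skeleton of $X$, or on its behavior over short time intervals. A general functional has no such structure. So we ask which lower bounds survive without it, and what must be added in order to reach Gaussian ones.

For positivity, the basic result is the skeleton criterion of Ben Arous and L\'eandre \cite{BAL}, which was put in an abstract form by Aida, Kusuoka and Stroock \cite{AKS}. Bally and Caramellino \cite{BC13}, whose paper is our starting point, gave a sufficient condition for functionals which are, conditionally, small perturbations of a Gaussian vector. For an arbitrary smooth non degenerate functional, Hirsch and Song \cite{HS} proved that $\{p>0\}$ is connected, and an example of D. Nualart \cite{N98} shows that for $d\geq2$ the density may vanish in the interior of the support. On the side of regularity, two Malliavin derivatives give a continuous density (Shigekawa \cite{S}, Bally and Caramellino \cite{BC11}). Zhang \cite{Z} has recently shown that $1+\delta$ derivatives are enough, and that one is not.

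Lower bounds were obtained by Kohatsu-Higa \cite{KH} and Bally \cite{B} under ellipticity assumptions formulated along a filtration, and by Malliavin and E. Nualart \cite{MN} under exponential integrability of the integration by parts weights. For $d=1$, Nourdin and Viens \cite{NV} found a formula for the density which gives Gaussian bounds as soon as $\<DF,DL^{-1}F\>$ lies between two positive constants. In higher dimension their formula is replaced by a partial differential equation, see Airault, Malliavin and Viens \cite{AMV}. To our knowledge, the corresponding bounds were not known, and neither was a converse to Malliavin's theorem.

Our main result, Theorem \ref{th-main}, is such a converse. Let $2\leq k\leq\infty$. A probability measure $\mu$ on $\R^d$ is the law of a non degenerate $F\in(\D^{k,\infty})^d$ \emph{if and only if} it has a continuous density $p$ such that
\begin{itemize}
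\item[\textbf{(H1)}] the functions $|x|$ and $\partial^\alpha p/p$, $|\alpha|\leq k-1$, belong to $L^q(\mu)$ for every $q<\infty$;
\item[\textbf{(H2)}] for every $\ep>0$ there is $c_\ep>0$ such that any two points $x,y$ can be joined by a continuous path on which
$$
p\geq c_\ep\,\big(p(x)\wedge p(y)\big)^{1+\ep}.
$$
\end{itemize}
The derivatives in (H1) are weak derivatives in the open set $\{p>0\}$. For $k=\infty$, (H1) says that $p^\theta$ is a Schwartz function for every $\theta>0$. The necessity of (H1) is classical. Condition (H2) is a lower bound valid for every non degenerate functional, and it makes the theorem of Hirsch and Song quantitative. The sufficiency shows that Malliavin's hypotheses impose nothing else on the law. The functional that we construct depends on $d+2$ Gaussian variables, and its norms are bounded by powers of the norms of any other functional with the same law.

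Our second result, Theorem \ref{th-gauss}, gives Gaussian bounds. It shows in particular that if $F\in(\D^{2,\infty})^d$ is centered and $\lambda_*\leq\<D(e\cdot F),DL^{-1}(e\cdot F)\>\leq\lambda^*$ for all unit vectors $e$, with $\lambda_*>0$, then for every $\ep>0$
$$
c_\ep\exp\Big(-(1+\ep)\frac{|y|^2}{2\lambda_*}\Big)\leq p(y)\leq C_\ep\exp\Big(-(1-\ep)\frac{|y|^2}{2\lambda^*}\Big).
$$
Up to $\ep$, these are the exponents of \cite{NV}. Gaussian bounds also hold when the Malliavin matrix is bounded and uniformly elliptic and the second derivative is bounded.

Among the examples, we show that every non empty connected open set is the positivity set of a smooth non degenerate functional. We also obtain Gaussian bounds for the joint densities of a semilinear elliptic equation driven by white noise.

Several ideas in the proofs are borrowed. The relation between a Poincar\'e inequality and the height of a barrier comes from simulated annealing, see Holley, Kusuoka and Stroock \cite{HKS}. Curves run by a single scalar variable have been used to approximate multivariate laws, for instance in \cite{BT}. We correct such an approximation with Moser's flow \cite{Mo} and Bogovski\u\i's operator \cite{CM}. The last correction must gain one derivative, as in Dacorogna and Moser \cite{DM}; we achieve this by moving along a randomly chosen coordinate, which makes the Jacobian equation linear. In Theorem \ref{th-gauss} we use barriers of Krylov--Safonov type \cite{KS}, and the auxiliary Brownian time of Maurey's proof of Gaussian concentration \cite{P}. Finally, Lipschitz images of the Wiener measure have been constructed by Mikulincer and Shenfeld \cite{MS}, mainly under convexity assumptions. Their concern is the dependence on $d$, which is fixed here.

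Section \ref{sect-ibp} contains the local estimates and the lower bound (H2). In Section \ref{sect-laws} we construct a functional with a given law and prove the main results. The examples are in Section \ref{sect-ex}, and Appendix \ref{app} deals with (H1) for $k=\infty$.

\section{Integration by parts and lower bounds}\label{sect-ibp}

The underlying noise is a sequence $W=(W^n)_{n\geq1}$ of independent Brownian motions, with filtration $(\mathcal F_t)$. As in \cite{N06}, $D$ is the Malliavin derivative, $\delta$ is its adjoint and $\|\cdot\|_{k,q}$ is the norm of $\D^{k,q}$. Derivatives are measured in Hilbert--Schmidt norm. We set $L=\delta D$, $\D^{k,\infty}=\bigcap_{q<\infty}\D^{k,q}$, $\D^{\infty,\infty}=\bigcap_k\D^{k,\infty}$ and $\sigma_F^{ij}=\<DF^i,DF^j\>$. We say that $F$ is \emph{non degenerate of order $k$} if $F\in(\D^{k,\infty})^d$ and $(\det\sigma_F)^{-1}$ has moments of every order. For finite $k$ we put
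$$
N_F(k,q)=2+\|F\|_{k,q}+\|(\det\sigma_F)^{-1}\|_q .
$$

Let $p$ be a continuous probability density on $\R^d$. We write $\mu=p\,dx$ and $O=\{p>0\}$, and for $q\geq2$ we set
$$
I_p(k,q)=2+\big\||x|\big\|_{L^q(\mu)}+\sum_{1\leq|\alpha|\leq k-1}\|\partial^\alpha p/p\|_{L^q(\mu)} .
$$
This quantity is infinite if the weak derivatives do not exist in $O$. We let $B_p(q)\in[0,\infty]$ be the infimum of the numbers $B>0$ such that any $x,y\in O$ can be joined by a path on which
$p\geq B^{-1}(1\wedge p(x)\wedge p(y))^{1+1/q}$, and we define
$$
M_p(k,q)=I_p(k,q)+B_p(q).
$$
Finally, $P_p(q)$ is the best constant in the Poincar\'e inequality
\begin{equation}\label{poinc}
\|g-\mu(g)\|_{L^1(\mu)}\leq P_p(q)\,\|\nabla g\|_{L^{q/(q-1)}(\mu)},\qquad g\in C_c^\infty(\R^d).
\end{equation}
All these quantities are non decreasing in $q$. We denote by $Q(x,r)$ the cube $x+(-r,r)^d$.

\subsection{Local estimates for the density}

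We first collect some classical facts.

\begin{lemma}\label{lem-ibp}
Let $F$ be non degenerate of order $k$, $2\leq k<\infty$. Then its law has a continuous density $p$, and for $q\geq2$
$$
I_p(k,q)\leq C\,N_F(k,aq)^a,\qquad P_p(q)\leq2\|DF\|_q,
$$
with $a=a(d,k)$ and $C=C(d,k,q)$.
\end{lemma}

\textbf{Proof}. A non degenerate functional of order $2$ has a continuous density by \cite[Lemma 2.1]{BC13}, applied with $U=1$. Define $H_\emptyset=1$ and $H_{(\alpha,i)}=\sum_j\delta(H_\alpha(\sigma_F^{-1})^{ij}DF^j)$. For $|\alpha|\leq k-1$ one has $\E(\partial^\alpha g(F))=\E(g(F)H_\alpha)$, and the inequalities of Meyer and H\"older give $\|H_\alpha\|_q\leq CN_F(k,aq)^a$ (see \cite[Sections 1.5 and 2.1]{N06}). Since $\partial^\alpha p/p=(-1)^{|\alpha|}\E(H_\alpha\mid F=\cdot)$, the first estimate follows. For the second one, apply the Gaussian inequality $\E|G-\E G|\leq2\E|DG|$ of \cite{P} to $G=g(F)$, and use H\"older's inequality. $\square$

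The next lemma rests on the standard observation that $p^{1/q}$ is a Sobolev function. It matters here that the constants do not depend on $q$.

\begin{lemma}\label{lem-loc}
Let $q\geq2d$ and $I=I_p(2,q)<\infty$. Set $\ell(s)=I\,(1\wedge s)^{-1/q}$ for $s>0$. There are constants $c\in(0,1)$ and $C$, depending on $d$ only, with the following properties.

\textbf{A}. For $x\in\R^d$ and $y\in Q(x,1/2)$,
\begin{equation}\label{holder}
|p(y)^{1/q}-p(x)^{1/q}|\leq C\,I\,q^{-1}|x-y|^{1/2}.
\end{equation}

\textbf{B}. For $x\in O$ and $Q=Q(x,c\,\ell(p(x))^{-2})$, one has
$$
\tfrac12p(x)\leq p\leq2p(x)\ \text{ on }Q,\qquad\|\nabla\ln p\|_{L^{2d}(Q)}\leq2\ell(p(x)).
$$

\textbf{C}. For $x\in O$ and $s>0$,
$$
p(x)\leq CI^{2d},\qquad|x|\leq C\ell(p(x))^2,\qquad\mu(p\leq s)\leq Cs\,\ell(s)^d.
$$
\end{lemma}

\textbf{Proof}. \textbf{A}. The function $f=p^{1/q}$ satisfies $\|\nabla f\|_{L^q(O)}\leq I/q$. For $\ep>0$, $(f-\ep)^+$ vanishes near every point outside $O$. So it belongs to $W^{1,q}_{loc}(\R^d)$, and its gradient has $L^{2d}$ norm at most $I/q$ on each unit cube. We apply Morrey's inequality with exponent $2d$ and let $\ep\to0$.

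\textbf{B}. If $c$ is small, (\ref{holder}) gives $|f/f(x)-1|\leq1/(2q)$ on $Q$. Taking $q$-th powers proves the first claim. It follows that $\int_Q|\nabla\ln p|^q\leq2I^q/p(x)$. This gives the second claim, because $Q$ has volume at most $1$.

\textbf{C}. By \textbf{B},
\begin{equation}\label{mass}
\mu(Q)\geq C^{-1}p(x)\,\ell(p(x))^{-2d}.
\end{equation}
When $p(x)\geq1$ we have $\ell(p(x))=I$, and the first bound follows. If $|x|\geq2\sqrt d$, then $(|x|/2)^q\mu(Q)\leq I^q$. Together with (\ref{mass}) and $2d/q\leq1$, this gives the second bound. The third one is trivial for $s\geq1$. For $s<1$, Markov's inequality gives $\mu(|x|>\ell(s))\leq s$, and the rest of $\{p\leq s\}$ has mass at most $Cs\ell(s)^d$. $\square$

By (\ref{holder}), the zeros of a density satisfying (H1) have infinite order. Therefore any polynomial lower bound for the mass near $y$ yields a pointwise bound at $y$, however large its exponent.

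\begin{lemma}\label{lem-transfer}
Assume that $I_p(2,q)<\infty$ for every $q$. For all $b,\ep>0$ there is $c>0$ such that, for every $y\in\R^d$ and $\kappa\in(0,1]$, the condition
\begin{equation}\label{small}
\int e^{-|x-y|^2/r^2}\mu(dx)\geq\kappa\,r^b\quad\text{for every }r\in(0,1]
\end{equation}
implies $p(y)\geq c\,\kappa^{1+\ep}$.
\end{lemma}

\textbf{Proof}. Take $q\geq2d$ such that $m:=q/2-b\geq b/\ep$. Since $p$ is bounded, (\ref{holder}) gives $p(x)\leq C(p(y)+|x-y|^{q/2})$ for all $x,y$. Hence $\kappa r^b\leq C_1(p(y)+r^{q/2})$, with $C_1\geq1$ independent of $y$ and $r$. The choice $r^m=\kappa/(2C_1)$ gives $p(y)\geq(\kappa/2C_1)^{1+b/m}$. $\square$

\subsection{A lower bound along paths}

\begin{theorem}\label{th-path}
Let $q\geq2d+4$ and $K=I_p(2,q)+P_p(q)<\infty$. Any two points $x,y\in O$ can be joined by a path on which
$$
p\geq K^{-a}\big(1\wedge p(x)\wedge p(y)\big)^{1+a/q},
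$$
where $a$ depends on $d$ only.
\end{theorem}

\textbf{Proof}. Put $s=1\wedge p(x)\wedge p(y)$. Let $0<t\leq s/4$, and suppose that $y$ does not belong to the connected component $V$ of $x$ in $\{p>t\}$. We define
$$
g=\mathbf 1_V\cdot\big(1\wedge(2p/t-3)^+\big).
$$
By Lemma \ref{lem-loc}, $g$ has compact support in $V$. It belongs to $W^{1,q}(\R^d)$, and $|\nabla g|\leq4|\nabla\ln p|\mathbf 1_{\{t<p\leq2t\}}$. As $p$ is bounded, (\ref{poinc}) extends to $g$ by mollification.

On the cubes of half side $c\,\ell(s)^{-2}$ centered at $x$ and at $y$ one has $p\geq s/2\geq2t$. So $g=1$ on the first cube and $g=0$ on the second one, whence
$$
\|g-\mu(g)\|_{L^1(\mu)}\geq C^{-1}s\,\ell(s)^{-2d}\geq C^{-1}K^{-2d}s^{1+2d/q}.
$$
On the other hand, H\"older's inequality and Lemma \ref{lem-loc} give
$$
P_p(q)\|\nabla g\|_{L^{q/(q-1)}(\mu)}\leq4K^2\mu(p\leq2t)^{1-2/q}\leq CK^{d+2}\,t^{1-(d+2)/q}.
$$
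Since $q\geq2d+4$, we obtain $t\geq C^{-1}K^{-6d-4}s^{1+(6d+4)/q}$. Recall that $K\geq2$. For $a$ large, the number $t=K^{-a}s^{1+a/q}$ is at most $s/4$ and violates the last inequality. So $x$ and $y$ lie in the same component of the open set $\{p>t\}$. $\square$

If $K$ grows polynomially with $q$, one may take $q$ of the order of $\ln(1/s)$, and the loss is then only a power of $\ln(1/s)$. The theorem also turns estimates of probabilities into estimates of the density.

\begin{corollary}\label{cor-tail}
Under the same hypotheses, and with another $a=a(d)$, every Borel set $A$ with $m=\mu(A)\wedge\mu(A^c)>0$ satisfies $\sup_{\partial A}p\geq K^{-a}m^{1+a/q}$. If $d=1$ and $m(x)=\mu((-\infty,x])\wedge\mu([x,\infty))$, then
$$
K^{-a}m(x)^{1+a/q}\leq p(x)\leq K^a\,m(x)^{1-2/q},\qquad x\in\R.
$$
\end{corollary}

\textbf{Proof}. Let $s=K^{-a_1}m^{1+2d/q}$ with $a_1=a_1(d)$ large. Then $\mu(p\leq s)\leq CK^ds^{1-d/q}<m$. So both $A$ and $A^c$ contain a point where $p>s$, and the path of Theorem \ref{th-path} between these points meets $\partial A$. For $d=1$, part \textbf{B} of Lemma \ref{lem-loc} gives $m(x)\geq C^{-1}K^{-2}p(x)(1\wedge p(x))^{2/q}$, which implies the upper bound. $\square$

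Thus $\ln p(x)\sim\ln m(x)$ at both ends of the support, for every scalar non degenerate functional of order $2$.

\section{The laws of non degenerate functionals}\label{sect-laws}

We construct a functional with density $p$ in three steps. First we cover $O$ by cubes on which $p$ is almost constant, and we let a small bump visit them in order of decreasing density. Thanks to (H2), the bump can travel between the cubes without depositing too much mass anywhere. This gives a density $\rho_0$ comparable with $p$. A smooth flow then transforms $\rho_0$ into a density $\rho_1$ close to $p$. A last random displacement transforms $\rho_1$ into $p$.

\subsection{Preliminary estimates}\label{sect-prel}

In Sections \ref{sect-prel} and \ref{sect-constr} we assume that $M_p(2,q)<\infty$ for every $q$. We set
$$
\Lambda(s)=\inf_{q\geq2d}M_p(2,q)(1\wedge s)^{-1/q},\quad s>0,\qquad r(x)=\eta\,\Lambda(p(x))^{-2},\quad x\in O.
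$$
The number $\eta\in(0,1)$ will be subject to finitely many smallness conditions which depend on $d$ only. In this subsection $C$ depends on $d$ and on the order of the derivatives involved, \emph{but not on $\eta$}. Otherwise we write $C_\eta$.

The function $\Lambda$ is non increasing, $\Lambda\geq2$, and
\begin{equation}\label{slow}
\Lambda(s/A)\leq\sqrt A\,\Lambda(s)\quad\text{for }A\geq1.
\end{equation}
In particular $\Lambda$ is continuous. We apply Lemma \ref{lem-loc} and the definition of $B_p(q)$ with a $q$ which achieves the infimum up to a factor $2$. This gives $c_0=c_0(d)>0$ such that:
\begin{itemize}
\item[(a)] on $Q^*(x):=Q(x,c_0r(x)/\eta)\subset O$, the ratios $p/p(x)$ and $r/r(x)$ lie in $[1/2,2]$, and $\|\nabla\ln p\|_{L^{2d}(Q^*(x))}\leq4\Lambda(p(x))$;
\item[(b)] $|x|\leq C\Lambda(p(x))^2$ for $x\in O$, and $\mu(p\leq s)\leq Cs\Lambda(s)^d$;
\item[(c)] two points where $p\geq s$ can be joined by a path on which $p\geq(1\wedge s)/(2\Lambda(s))$.
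\end{itemize}
For $q\geq d$ one has $\Lambda(p)^q\leq M_p(2,2q)^q(1\wedge p)^{-1/2}$. Moreover $\int\sqrt p\,dx\leq CM_p(2,2d)^d$, by the Cauchy--Schwarz inequality with the weight $(1+|x|)^{d}$. Therefore
\begin{equation}\label{mom}
\|\Lambda(p)\|_{L^q(\mu)}\leq CM_p(2,2q)^2,\qquad q\geq d.
\end{equation}

\textbf{The covering}. We require $\eta\leq c_0/10$. Choose a maximal family of points $x_n\in O$ such that the cubes $Q(x_n,r_n/3)$ are disjoint, where $r_n=r(x_n)$. For $x\in O$, the cube $Q(x,r(x)/3)$ meets one of them. For this $n$, (a) gives $r(x)\leq2r_n$, so that $x\in Q(x_n,r_n)$. Thus the cubes $Q(x_n,r_n)$ cover $O$. By (a) and a comparison of volumes, each $Q(x,r(x))$ meets at most $C$ of the cubes $Q_n:=Q(x_n,3r_n)$. Put $p_n=p(x_n)$. By (b) and another comparison of volumes,
\begin{equation}\label{count}
\#\{n:p_n\geq s\}\leq C_\eta\Lambda(s)^{4d}.
\end{equation}
The family is infinite because $O$ is not compact. We number it so that $p_1\geq p_2\geq\cdots$, and we write $s_n=1\wedge p_n$ and $\Lambda_n=\Lambda(p_n)$. Notice that $n\leq C_\eta\Lambda_n^{4d}$.

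\textbf{The bump}. Let $\xi_i=W^{i+1}_1$ for $i=0,\dots,d+1$, and let
$$
Z=\Big(\frac{2\xi_i}{\sqrt{1+\xi_i^2}}\Big)_{1\leq i\leq d}.
$$
Each coordinate of $Z$ has a density proportional to $(4-z^2)^{-3/2}\exp(-z^2/(8-2z^2))$ on $(-2,2)$. So the density $\beta$ of $Z$ belongs to $C_c^\infty(\R^d)$ and is positive exactly on $(-2,2)^d$. We denote by $\beta_{y,h}=h^{-d}\beta((\cdot-y)/h)$ the density of $y+hZ$. The functions
$$
\varphi_n=\frac{\beta((\cdot-x_n)/r_n)}{\sum_j\beta((\cdot-x_j)/r_j)}
$$
form a partition of unity on $O$, with $|\partial^\alpha\varphi_n|\leq Cr_n^{-|\alpha|}$ and $C^{-1}r_n^d\leq\int\varphi_n\leq Cr_n^d$.

The trip from $x_{n-1}$ to $x_n$ will receive the probability
$$
w_n=\eta^{d+1}\,n^{-2}\,s_n\,\Lambda_n^{-4d-1},\qquad n\geq2,
$$
and we set $w_1=0$.

\begin{lemma}\label{lem-trip}
For $n\geq2$ there is a smooth curve $\gamma_n=(y_n,h_n):[0,1]\to\R^d\times(0,1)$, equal to $(x_{n-1},r_{n-1})$ near $0$ and to $(x_n,r_n)$ near $1$, such that each $\beta_{\gamma_n(t)}$ is supported in $O$ and
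\begin{equation}\label{curve}
1/h_n\leq C_\eta\Lambda_n^4,\qquad|\gamma_n^{(j)}|\leq C_\eta\Lambda_n^{8dj},\quad j\geq1.
\end{equation}
Moreover, the function $\rho_*=\sum_{n\geq2}w_n\int_0^1\beta_{\gamma_n(t)}dt$ is smooth in $O$, and
\begin{equation}\label{rhostar}
|\partial^\alpha\rho_*|\leq C\eta\,p\,r^{-|\alpha|}.
\end{equation}
\end{lemma}

\textbf{Proof}. By (c), $x_{n-1}$ and $x_n$ are joined by a path on which $p\geq s_n/(2\Lambda_n)$. If $Q(x_i,r_i)$ meets this path, then $p_i\geq s_n/(4\Lambda_n)$. By (\ref{slow}) we have $\Lambda(s_n/(4\Lambda_n))\leq2\Lambda_n^2$. So $r_i\geq\eta\Lambda_n^{-4}/4$ for these cubes, and by (\ref{count}) there are at most $C_\eta\Lambda_n^{8d}$ of them. Among them we choose a chain of distinct cubes, each meeting the next, from the index $n-1$ to the index $n$. We join consecutive pairs $(x_i,r_i)$ by segments. The curve $\gamma_n$ runs through these segments in equal times, following on each one a fixed smooth increasing profile which is constant near its ends. This gives (\ref{curve}).

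Let $(y,h)$ be on the segment which starts at $(x_i,r_i)$. Then $r_i/2\leq h\leq2r_i$, and $\beta_{y,h}$ is supported in $Q(x_i,8r_i)\subset Q^*(x_i)$. At a point $x$ of this support we have $h\geq r(x)/4$ and $p(x)\geq s_n/(8\Lambda_n)$. Hence
$$
|\partial^\alpha\beta_{y,h}(x)|\leq Ch^{-d-|\alpha|}\leq C\eta^{-d}\Lambda_n^{4d+1}s_n^{-1}\,p(x)\,r(x)^{-|\alpha|}.
$$
We multiply by $w_n$ and sum over $n$. The series converges locally uniformly in $O$, and (\ref{rhostar}) follows. $\square$

We take $\eta$ so small that $\rho_*\leq p/2$, and we define
$$
m_n=\int\varphi_n(p-\rho_*),\qquad a_n=\frac{m_n}{\int\varphi_n},
$$
$$
\rho_0=\rho_*+\sum_nm_n\beta_{x_n,r_n},\qquad\rho_1=\rho_*+\sum_na_n\varphi_n .
$$
Then $C^{-1}p_nr_n^d\leq m_n\leq Cp_nr_n^d$ and $\sum_n(w_n+m_n)=1$. So $\rho_0$ and $\rho_1$ are smooth probability densities on $O$, and
\begin{equation}\label{rho}
\rho_i\geq p/C,\qquad|\partial^\alpha\rho_i|\leq Cp\,r^{-|\alpha|},\qquad i=0,1,\quad|\alpha|\geq0.
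\end{equation}

We will use Bogovski\u\i's operator $\mathcal B$ in the following form (see \cite{CM}; for $d=1$ it is the primitive). If $f$ is supported in $[-2,2]^d$ and $\int f=0$, then the vector field $\mathcal Bf$ is supported in $[-2,2]^d$, $\dv\mathcal Bf=f$, and
\begin{equation}\label{bog}
\|\mathcal Bf\|_{W^{j+1,q}(\R^d)}\leq C(d,j,q)\|f\|_{W^{j,q}(\R^d)},\qquad j\geq0,\quad1<q<\infty.
\end{equation}
The operator itself does not depend on $j$ or $q$.

\begin{lemma}\label{lem-div}
There are vector fields $u\in C^\infty(O)$ and $v\in C^1(O)$ such that $\dv u=\rho_0-\rho_1$, $\dv v=p-\rho_1$ and
\begin{equation}\label{uv}
|\partial^\alpha u|\leq Cp\,r^{1-|\alpha|},\qquad|v|\leq C\sqrt\eta\,p\,r,\qquad|\nabla v|\leq C\sqrt\eta\,p.
\end{equation}
If $k\geq2$ and $I_p(k,q)<\infty$ for every $q$, then $v\in W^{k,q}_{loc}(O)$ for every $q$, and for $|\alpha|\leq k$, $q\geq2$,
\begin{equation}\label{vk}
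\Big\|\frac{\partial^\alpha v}p\Big\|_{L^q(\mu)}\leq C(d,\eta,k,q)\,\Big\|\Lambda(p)^{2k}\sum_{|\alpha'|\leq k-1}\frac{|\partial^{\alpha'}p|}p\Big\|_{L^q(\mu)}.
\end{equation}
\end{lemma}

\textbf{Proof}. We write
$$
\rho_0-\rho_1=\sum_n(m_n\beta_{x_n,r_n}-a_n\varphi_n),\qquad p-\rho_1=\sum_n\varphi_n(p-\rho_*-a_n).
$$
In either sum, the $n$-th term $f_n$ has integral zero, and $\tilde f_n(z)=f_n(x_n+r_nz)/p_n$ is supported in $[-2,2]^d$. So the locally finite sum
$$
\sum_np_nr_n\,(\mathcal B\tilde f_n)\Big(\frac{\cdot-x_n}{r_n}\Big)
$$
has divergence $\sum_nf_n$. This defines $u$ and $v$.

For the first sum, $|\partial^\alpha\tilde f_n|\leq C$ for every $\alpha$. The estimate for $u$ follows from (\ref{bog}), the Sobolev embedding and the bounded overlap of the $Q_n$.

For the second sum, let $g_n(z)=(p-\rho_*)(x_n+r_nz)/p_n$ on $(-3,3)^d$. By (a) and (\ref{rhostar}),
$$
\|\nabla g_n\|_{L^{2d}}\leq8r_n^{1/2}\Lambda_n+C\eta\leq C\sqrt\eta .
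$$
The number $a_n/p_n$ is an average of $g_n$, so Morrey's inequality gives $|g_n-a_n/p_n|\leq C\sqrt\eta$. Hence $\|\tilde f_n\|_{W^{1,2d}}\leq C\sqrt\eta$. Now (\ref{bog}) and the embedding $W^{2,2d}\subset C^1$ give the estimates for $v$ in (\ref{uv}). Finally, using (\ref{bog}) with $j=k-1$ and $r_n\leq1$, and with constants depending also on $k,q$,
$$
\int\Big|\frac{\partial^\alpha v}p\Big|^qd\mu\leq C\sum_np_nr_n^{d-kq}\|\tilde f_n\|^q_{W^{k-1,q}}\leq C\sum_nr_n^{-kq}\int_{Q_n}\Big(\sum_{|\alpha'|\leq k-1}\frac{|\partial^{\alpha'}p|}p\Big)^qd\mu .
$$
By (a) and the bounded overlap, this proves (\ref{vk}). $\square$

\subsection{Construction of the functional}\label{sect-constr}

\begin{proposition}\label{prop-constr}
There is $F=f(\xi_0,\dots,\xi_{d+1})$ with density $p$ and with the following property. For each finite $k\geq2$ such that $M_p(k,q)<\infty$ for every $q$, one has
$$
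N_F(k,q)\leq C\,M_p(k,aq)^a,\qquad q\geq2,
$$
where $a=a(d,k)$ and $C=C(d,k,q)$.
\end{proposition}

\textbf{Proof}. The construction will not depend on $k$. We fix $k$, and we call a random variable $X$ \emph{controlled} if $\|X\|_q\leq CM_p(k,aq)^a$ for all $q\geq2$, with $a$ and $C$ as in the statement. Sums and products of controlled variables are controlled. Since $\eta$ depends on $d$ only, the constants $C_\eta$ are allowed in such bounds.

Recall that a function in $W^{k,q}_{loc}(\R^{d+2})$ whose derivatives of order at most $k$ are in $L^q$ of the Gaussian measure defines an element of $\D^{k,q}$, and that its Malliavin derivatives are given by its partial derivatives. Also, $\det\sigma_F\geq J^2$, where $J$ is the Jacobian determinant of $F$ with respect to $(\xi_1,\dots,\xi_d)$. If $F$ has law $\mu$, then $F$ is controlled. So it suffices to control $1/J$ and the derivatives of $F$ of order $1,\dots,k$.

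\smallskip

\textbf{Step 1}: \emph{the density $\rho_0$}. We divide $(0,1)$, from left to right, into intervals of lengths $m_1,w_2,m_2,w_3,\dots$ On the interval of length $m_n$ we set $(y,h)(t)=(x_n,r_n)$. On the interval $[t_n,t_n+w_n]$ of length $w_n$ we set $(y,h)(t)=\gamma_n((t-t_n)/w_n)$. This defines a smooth function on $(0,1)$. With $\Phi$ the standard normal distribution function, let
$$
F_0=y(\Phi(\xi_0))+h(\Phi(\xi_0))\,Z.
$$
Then $F_0$ takes values in $O$. Since $\Phi(\xi_0)$ is uniform and independent of $Z$, the density of $F_0$ is $\rho_0$.

Let $\nu$ be the index of the interval which contains $\Phi(\xi_0)$. We have $\P(\nu=n)=w_n+m_n\leq Cp_nr_n^d$. The cubes $Q(x_n,r_n/3)$ are disjoint, so $\E(\Lambda_\nu^q)\leq C2^q\int\Lambda(p)^qd\mu$. By (\ref{mom}), $\Lambda_\nu$ is controlled.

The point of ordering the cubes is that the mass which remains at time $t_n$ is not much larger than $w_n$. Indeed, (a) and (b) give
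$$
1-t_n=\sum_{j\geq n}(w_j+m_j)\leq s_n+\mu(p\leq2p_n)\leq Cs_n\Lambda_n^d\leq C_\eta\,w_n\,\Lambda_n^{13d+1},
$$
where we used $n\leq C_\eta\Lambda_n^{4d}$. Moreover, $|\Phi^{(j)}(z)|\leq C_j(1+|z|)^j(1-\Phi(z))$ for all $z\in\R$ and $j\geq1$. Therefore, whenever $\Phi(\xi_0)\in[t_n,t_n+w_n]$,
$$
|\Phi^{(j)}(\xi_0)|/w_n\leq C_\eta(1+|\xi_0|)^j\Lambda_n^{13d+1}.
$$
By (\ref{curve}) and the chain rule, the derivatives of $F_0$ of order $1,\dots,k$ are bounded by a constant times a power of $(1+|\xi_0|)\Lambda_\nu$. So they are controlled. The Jacobian determinant of $F_0$ with respect to $(\xi_1,\dots,\xi_d)$ is
$$
J_0=(2h(\Phi(\xi_0)))^d\prod_{i=1}^d(1+\xi_i^2)^{-3/2},
$$
and $1/J_0$ is controlled by (\ref{curve}).

\smallskip

\textbf{Step 2}: \emph{the density $\rho_1$}. For $t\in[0,1]$ let $\rho_t=(1-t)\rho_0+t\rho_1$ and $b_t=u/\rho_t$. Then $\partial_t\rho_t+\dv(\rho_tb_t)=0$. By (\ref{rho}) and (\ref{uv}), $|\partial^\alpha b_t|\leq Cr^{1-|\alpha|}$, with $C$ independent of $\eta$.

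A trajectory of $b$ started at $x$ has speed at most $2Cr(x)$ while it stays in $Q^*(x)$. For small $\eta$ it cannot leave this cube in unit time, either forwards or backwards. So the flow of $b$ at time $1$ is a smooth diffeomorphism $\Psi$ of $O$, and it carries $\rho_0\,dx$ to $\rho_1\,dx$. After a dilation of $Q^*(x)$ by $1/r(x)$, the derivatives of $b$ are bounded by constants. Gronwall's lemma then gives
$$
|\partial^\alpha\Psi|\leq Cr^{1-|\alpha|}\quad\text{for }|\alpha|\geq1,\qquad\det\nabla\Psi\geq1/C.
$$
Let $F_1=\Psi(F_0)$, which has density $\rho_1$. Since $\rho_0\leq Cp$, the variable $1/r(F_0)$ is controlled by (\ref{mom}). So the derivatives of $F_1$ of order $1,\dots,k$ are controlled, and so is $1/J_1$, where $J_1=J_0\det\nabla\Psi(F_0)$.

\smallskip

\textbf{Step 3}: \emph{the density $p$}. Fix non negative functions $\theta_1,\dots,\theta_d\in C_c^\infty(\R)$ with disjoint supports and such that $\E\theta_j(\xi_{d+1})=1$. By (\ref{uv}), for small $\eta$ we have
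$$
p/2\leq\rho_1\leq2p,\qquad\|\theta_j\|_\infty|v|\leq pr/8,\qquad\|\theta_j\|_\infty|\nabla v|\leq p/4.
$$
Let $(e_j)$ be the canonical basis of $\R^d$. For $x\in O$ and $|z|<p(x)r(x)/4$, there is a unique $R=R_j(x,z)\in(-r(x),r(x))$ such that
\begin{equation}\label{R}
\int_0^R\rho_1(x+se_j)\,ds=z,
\end{equation}
because the integrand is at least $p(x)/4$ for $|s|\leq r(x)$. The function $R_j$ is smooth. Near a given point $x$, let us measure lengths in units of $r(x)$ and densities in units of $p(x)$. Then $\rho_1$ is bounded below and has bounded derivatives by (\ref{rho}). Implicit differentiation therefore gives
\begin{equation}\label{Rder}
|\partial_x^\alpha\partial_z^lR_j|\leq Cr^{1-|\alpha|}(pr)^{-l}.
\end{equation}
We define
$$
S(g,x)=x+\sum_{j=1}^dR_j\big(x,\theta_j(g)v_j(x)\big)\,e_j,\qquad g\in\R,\quad x\in O.
$$
For a given $g$, at most one index $j$ contributes. For this index $\det\nabla_xS=\partial_jS_j$. Differentiating (\ref{R}) with respect to $x_j$, with $z=\theta_j(g)v_j(x)$, we find
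\begin{equation}\label{jac}
\rho_1(S(g,x))\det\nabla_xS(g,x)=\rho_1(x)+\sum_{j=1}^d\theta_j(g)\,\partial_jv_j(x).
\end{equation}
Hence $\det\nabla_xS\geq1/16$. Also $|\nabla_xS|\leq C$ by (\ref{Rder}), so $(\nabla_xS)^{-1}$ is bounded.

The map $S(g,\cdot)$ sends each maximal open segment of $O$ parallel to $e_j$ into itself, and it is strictly increasing there. It is onto, because the displacement is less than $r(x)\leq1$, and $r(x)$ tends to $0$ at a finite end of the segment by (a). So $S(g,\cdot)$ is a $C^1$ diffeomorphism of $O$. We call its inverse $T(g,\cdot)$, and we set
$$
F=T(\xi_{d+1},F_1).
$$
Given $\xi_{d+1}=g$, the density of $F$ is (\ref{jac}). Averaging over $g$, we see that $F$ has density $\rho_1+\dv v=p$.

It remains to estimate $F$. By Lemma \ref{lem-div}, the $C^1$ diffeomorphism $(g,x)\mapsto(g,S(g,x))$ of $\R\times O$ belongs to $W^{k,q}_{loc}$ for every $q$. So does its inverse, as one sees by differentiating repeatedly the formula for the differential of the inverse. The map $(\xi_0,\dots,\xi_{d+1})\mapsto(\xi_{d+1},F_1)$ is a smooth submersion, so locally it is a projection in smooth coordinates. Thus $F$ is in $W^{k,q}_{loc}(\R^{d+2})$ for every $q$, and the chain rule holds almost everywhere.

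The derivatives of $F$ of order $1,\dots,k$ are therefore polynomials in those of $F_1$, and in the values at $(\xi_{d+1},F)$ of $(\nabla_xS)^{-1}$ and of the derivatives of $S$ of order $1,\dots,k$. By (\ref{Rder}), these values are bounded by a constant times a power of
$$
\frac1{r(F)}\Big(1+\sum_{|\alpha|\leq k}\frac{|\partial^\alpha v(F)|}{p(F)}\Big).
$$
As $F$ has law $\mu$, this variable is controlled by (\ref{mom}) and (\ref{vk}). Finally, $J=J_1/\det\nabla_xS(\xi_{d+1},F)\geq J_1/C$, so $1/J$ is controlled. $\square$

\subsection{Main results}

\begin{theorem}\label{th-main}
Let $k\in\{2,3,\dots,\infty\}$ and let $\mu$ be a probability measure on $\R^d$. The following statements are equivalent.
\begin{itemize}
\item[$i)$] $\mu$ is the law of a non degenerate Wiener functional of order $k$.
\item[$ii)$] $\mu$ is the law of such a functional which depends on only $d+2$ independent standard Gaussian variables.
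\item[$iii)$] $\mu$ has a continuous density which satisfies {\rm(H1)} and {\rm(H2)}.
\item[$iv)$] $\mu$ has a continuous density which satisfies {\rm(H1)}, and the Poincar\'e inequality {\rm(\ref{poinc})} holds with a finite constant for every $q\geq2$.
\end{itemize}
For finite $k$ there are $a=a(d,k)$ and $C=C(d,k,q)$ such that, for all $q\geq2$, every $F$ as in $i)$ and a suitable $F'$ as in $ii)$ satisfy
\begin{equation}\label{equiv}
M_p(k,q)\leq C\,N_F(k,aq)^a,\qquad N_{F'}(k,q)\leq C\,M_p(k,aq)^a.
\end{equation}
For $k=\infty$, {\rm(H1)} holds if and only if $p^\theta$ is a Schwartz function for every $\theta>0$.
\end{theorem}

\textbf{Proof}. Lemma \ref{lem-ibp} gives $i)\Rightarrow iv)$. Under (H1) the density is bounded, by Lemma \ref{lem-loc}. So (H2) is equivalent to $B_p(q)<\infty$ for every $q$. Theorem \ref{th-path} gives
$$
B_p(q)\leq\big(I_p(2,aq)+P_p(aq)\big)^a
$$
for a suitable $a=a(d)$. This proves $iv)\Rightarrow iii)$ and, together with Lemma \ref{lem-ibp}, the first inequality in (\ref{equiv}). Proposition \ref{prop-constr} gives $iii)\Rightarrow ii)$ and the second inequality. It covers $k=\infty$ because the same functional works for all orders. The implication $ii)\Rightarrow i)$ is trivial. The last statement is proved in Appendix \ref{app}. $\square$

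Bounded subsets of $\D^{k,\infty}$ need not be relatively compact, even in probability. The theorem shows that they become so after a change of representatives.

\begin{corollary}\label{cor-compact}
Let $2\leq k<\infty$, and assume that $\sup_nN_{F_n}(k,q)<\infty$ for every $q$. There are functionals $F_n'$ with the same laws as the $F_n$, such that $(F'_n)$ is relatively compact in $(\D^{k-1,\infty})^d$ and all its limit points are non degenerate of order $k$. In particular, every limit in law of $(F_n)$ is the law of a non degenerate functional of order $k$.
\end{corollary}

\textbf{Proof}. By (\ref{equiv}), we may take for $F_n'$ functions of $\xi_0,\dots,\xi_{d+1}$ with $\sup_nN_{F_n'}(k,q)<\infty$ for every $q$. By Rellich's theorem in $\R^{d+2}$, every subsequence has a further subsequence which converges in $C^{k-1}_{loc}$. By uniform integrability, it converges in each $\D^{k-1,q}$. The limit belongs to $(\D^{k,\infty})^d$ by weak compactness, and it is non degenerate by Fatou's lemma. $\square$

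We turn to Gaussian bounds. Let $F$ be centered. We say that a measurable function $\tau$ with values in the symmetric matrices is a \emph{Stein kernel} for $F$ if
\begin{equation}\label{stein}
\E\big(F\cdot\nabla g(F)\big)=\E\big(\tr(\tau(F)\nabla^2g(F))\big),\qquad g\in C_c^\infty(\R^d).
\end{equation}
Since $F^i=\delta(DL^{-1}F^i)$, the symmetric part of the matrix $\E(\<DF^j,DL^{-1}F^i\>\mid F=\cdot)$ is a Stein kernel, see \cite{NV,AMV}. In what follows, inequalities between matrices are meant as quadratic forms.

\begin{theorem}\label{th-gauss}
Let $F\in(\D^{2,\infty})^d$ be centered and let $0<\lambda_*\leq\lambda^*<\infty$.

$i)$ Assume that $F$ is non degenerate and has a Stein kernel with $\lambda_*\leq\tau\leq\lambda^*$. Then for every $\ep>0$ there are $c_\ep,C_\ep>0$ such that
\begin{equation}\label{gauss}
c_\ep\exp\Big(-(1+\ep)\frac{|y|^2}{2\lambda_*}\Big)\leq p(y)\leq C_\ep\exp\Big(-(1-\ep)\frac{|y|^2}{2\lambda^*}\Big),\qquad y\in\R^d.
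\end{equation}
Both assumptions hold if $\lambda_*\leq\<D(e\cdot F),DL^{-1}(e\cdot F)\>\leq\lambda^*$ a.s.\ for every unit vector $e$.

$ii)$ Assume that $\lambda_*\leq\sigma_F\leq\lambda^*$ and $|D^2F|\leq K$ a.s., for some $K>0$. Then the upper bound in {\rm(\ref{gauss})} holds, and $p(y)\geq C^{-1}e^{-C|y|^2}$ for all $y$, with $C=C(d,\lambda_*,\lambda^*,K)$.
\end{theorem}

\textbf{Proof}. Under the last condition in $i)$, the smallest eigenvalue of $\sigma_F$ is at least $\lambda_*^2|DL^{-1}F|^{-2}$. Since $|DL^{-1}F|$ has all moments, $F$ is non degenerate. The kernel described above satisfies the required bounds.

\smallskip

\textbf{Step 1}: \emph{the upper bound}. Let $X=e\cdot F$ with $|e|=1$. In case $i)$, (\ref{stein}) extends by truncation to functions $g$ whose derivatives have polynomial growth. It gives $\E(X^{2n})\leq(2n-1)\lambda^*\E(X^{2n-2})$, so that $\E\cosh(tX)\leq e^{\lambda^*t^2/2}$ and
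$$
\P(X\geq s)\leq2e^{-s^2/(2\lambda^*)},\qquad s\geq0.
$$
In case $ii)$ the same bound follows from Gaussian concentration. Take $e=y/|y|$. By (\ref{mass}) and the boundedness of $p$, we have $p(y)^{1+2d/q}\leq C_q\P(X\geq|y|-\sqrt d)$. It remains to choose $q$ large.

\smallskip

\textbf{Step 2}: \emph{the lower bound in $i)$}. Fix $\ep\in(0,1)$ and $r\in(0,1]$. Let $A(s)$, $s\geq0$, solve
$$
A'=-2A-4\ep\lambda_*A^2,\qquad A(0)=r^{-2}.
$$
Then $A$ decreases to $0$, and $\int_0^\infty A\,ds=(4\ep\lambda_*)^{-1}\ln(1+2\ep\lambda_*r^{-2})$. We set
$$
y_s=e^{-s}y,\qquad z=x-y_s,\qquad\psi_s(x)=e^{-A(s)|z|^2},\qquad\mathcal L=\tr(\tau\nabla^2)-x\cdot\nabla.
$$
A direct computation gives
$$
\frac{\partial_s\psi_s}{\psi_s}=-A'|z|^2-2A\,z\cdot y_s,\qquad
\frac{\mathcal L\psi_s}{\psi_s}=4A^2\,z\cdot\tau z-2A\tr\tau+2A|z|^2+2A\,z\cdot y_s.
$$
Therefore
$$
\frac{\partial_s\psi_s-\mathcal L\psi_s}{\psi_s}\leq-4(1-\ep)\lambda_*A^2|z|^2-4A\,z\cdot y_s+2d\lambda^*A\leq\frac{|y_s|^2}{(1-\ep)\lambda_*}+2d\lambda^*A.
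$$
By (\ref{stein}), $\E\mathcal L\psi_s(F)=0$. So the right hand side bounds the derivative of $\ln\E\psi_s(F)$. As $\E\psi_s(F)\to1$ when $s\to\infty$, integration over $[0,\infty)$ gives
$$
\E\big(e^{-|F-y|^2/r^2}\big)\geq(1+2\ep\lambda_*r^{-2})^{-d\lambda^*/(2\ep\lambda_*)}\exp\Big(-\frac{|y|^2}{2(1-\ep)\lambda_*}\Big).
$$
This is (\ref{small}) with $b=d\lambda^*/(\ep\lambda_*)$. Since $\ep$ is arbitrary, Lemma \ref{lem-transfer} gives the lower bound in (\ref{gauss}).

\smallskip

\textbf{Step 3}: \emph{the lower bound in $ii)$}. Write $F=f(G_1,G_2,\dots)$, where the $G_n$ are the Wiener integrals of an orthonormal basis. Replacing $G_n$ by $W^n_1$ does not change the joint law of $F$, $\sigma_F$ and $|D^2F|$. So we may assume that $F=f(W^1_1,W^2_1,\dots)$. Then $D_tF=V\mathbf 1_{\{t\leq1\}}$, where $V\in(\ell^2)^d$ does not depend on $t$, and $|D_tV|\leq K$.

By the Clark--Ocone formula, the bracket of the martingale $Y_t=\E(F\mid\mathcal F_t)$ has a density $\Sigma_t$ which satisfies $e\cdot\Sigma_te=|\E(e\cdot V\mid\mathcal F_t)|^2$. The same formula, applied to $V$, gives
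$$
\E\big(|V-\E(V\mid\mathcal F_t)|^2\mid\mathcal F_t\big)\leq(1-t)K^2.
$$
Since $|e\cdot V|^2=e\cdot\sigma_Fe$, we deduce that $\lambda_*-(1-t)K^2\leq\Sigma_t\leq\lambda^*$. In particular $\Sigma_t\geq\lambda_*/2$ on $[1-t_0,1]$, where $t_0=1\wedge(\lambda_*/(2K^2))$.

Let $r\in(0,1]$ and $b=d\lambda^*/\lambda_*$. With $s=r^2/\lambda_*+1-t$ and $z=x-y$, set $\psi(t,x)=s^{-b}\exp(-|z|^2/(\lambda_*s))$. For $t\in[1-t_0,1]$,
$$
\frac{\partial_t\psi+\frac12\tr(\Sigma_t\nabla^2\psi)}\psi=\frac1s\Big(b-\frac{\tr\Sigma_t}{\lambda_*}\Big)+\frac{2\,z\cdot\Sigma_tz-\lambda_*|z|^2}{\lambda_*^2s^2}\geq0.
$$
So $\psi(t,Y_t)$ is a bounded submartingale on this interval. We have $\E|Y_{1-t_0}-y|^2\leq d\lambda^*+|y|^2$, and Jensen's inequality gives
$$
\E\big(e^{-|F-y|^2/r^2}\big)\geq\frac{r^{2b}}{(1+\lambda_*)^b}\exp\Big(-\frac{d\lambda^*+|y|^2}{\lambda_*t_0}\Big).
$$
We conclude by Lemma \ref{lem-transfer}. Its constant depends on $p$ only through one of the numbers $I_p(2,q)$. By Lemma \ref{lem-ibp} and the tail estimate of Step 1, this number is bounded in terms of $d,\lambda_*,\lambda^*,K$. $\square$

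\section{Examples}\label{sect-ex}

We first describe the possible zeros of a density and discuss the sharpness of the hypotheses. Then we apply Theorem \ref{th-gauss} to an equation with no time variable.

\subsection{Positivity sets and sharpness}

\begin{proposition}\label{prop-sets}
A set $O\subset\R^d$ equals $\{p>0\}$ for the density $p$ of some non degenerate functional of order $\infty$ if and only if it is non empty, open and connected. In this case, for any continuous $\omega:O\to(0,\infty)$, one may require that $p/\omega$ be bounded on $O$.
\end{proposition}

\textbf{Proof}. The necessity is the theorem of \cite{HS}, and it also follows from (H2). Conversely, the set
$$
\mathcal U=\{(y,h)\in O\times(0,1):y+[-2h,2h]^d\subset O\}
$$
is open and connected. Choose points $(y_n,h_n)\in\mathcal U$ such that the cubes $Q(y_n,h_n)$ cover $O$. Join the $n$-th point to the next one by a smooth curve $\gamma_n:[0,1]\to\mathcal U$ which is constant near its ends. Choose $t_1\geq1$ and $t_{n+1}>2t_n$, with $t_n$ so large that along $\gamma_n$
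$$
|y|+1/h\leq t_n,\qquad\max_{1\leq j\leq n}|\gamma_n^{(j)}|\leq t_n,\qquad\P(\xi_0\geq t_n)\,\beta_{y,h}\leq2^{-n}\omega\ \text{ on }O.
$$
Let $(y,h):\R\to\mathcal U$ be the continuous function equal to $\gamma_n(t/t_n-1)$ on $[t_n,2t_n]$ and locally constant elsewhere. It is smooth, each of its derivatives is bounded, and $|y(t)|+1/h(t)\leq C+|t|$. So $F=y(\xi_0)+h(\xi_0)Z$ is non degenerate of order $\infty$. Its density $p=\E\beta_{y(\xi_0),h(\xi_0)}$ is continuous by dominated convergence. It is positive exactly on $O$, and $p\leq\beta_{y_1,h_1}+\omega$ there. $\square$

For $d\geq2$ there are dense connected open sets of arbitrarily small Lebesgue measure. So a smooth non degenerate functional may have support $\R^d$ while its density vanishes outside a set of measure $\ep$. In particular, the local ellipticity condition in the criterion of \cite{BC13} cannot be replaced by non degeneracy, even for almost every point of the support.

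\begin{example}\label{ex-barrier}
Let $\chi$ be a smooth function supported in $[-1/2,1/2]$, with $0\leq\chi\leq\chi(0)=1$. For $0\leq b_n\leq n$, consider the density on $\R$
$$
p(x)=c\,\exp\Big(-\sqrt{1+x^2}-\sum_{n\geq1}b_n\chi(x-n)\Big).
$$
It is positive and satisfies (H1) with $k=\infty$. Up to bounded factors, $p(n\pm1/2)$ is $e^{-n}$ and $p(n)$ is $e^{-n-b_n}$. So (H2) forces $b_n/n\to0$. Conversely, if $b_n/n\to0$, then $c_\ep e^{-(1+\ep)|x|}\leq p(x)\leq Ce^{-|x|}$, which implies (H2).

Thus $p$ is the density of a non degenerate functional exactly when $b_n/n\to0$. The choice $b_n=n$ shows that (H2) does not follow from (H1) and positivity. Since $b_n/n$ may tend to $0$ arbitrarily slowly, the loss in (H2) cannot be replaced by a universal loss of subpolynomial size.
\end{example}

\begin{example}\label{ex-stein}
Let $d\geq2$, let $m\geq1$ be an integer, and take $p(x)=c|x|^{2m}e^{-|x|^2/2}$. If $\Pi_x$ is the orthogonal projection on $\R x$, the matrix
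$$
\tau(x)=\Pi_x+\Big(1+\frac{2m}{d-1}\Big)(\mathrm{Id}-\Pi_x)
$$
satisfies $\dv(p\tau)=-xp$. So it is a bounded and uniformly elliptic Stein kernel. Yet $p$ is a Schwartz function with $p(0)=0$. In contrast with the case $d=1$, the bounds on $\tau$ alone do not imply (\ref{gauss}). Here $\nabla\ln p\in L^q(\mu)$ exactly for $q<d+2m$, so no fixed order of integrability in (H1) is enough for all ellipticity ratios.
\end{example}

\subsection{A semilinear elliptic equation}

Let $U\subset\R^m$, $m\leq3$, be a smooth bounded domain, and let $\dot W$ be a white noise on $U$. Consider
$$
-\Delta u+f(u)=\dot W\ \text{ in }U,\qquad u=0\ \text{ on }\partial U,
$$
where $f\in C^2(\R)$ is non decreasing and $f',f''$ are bounded. If $G$ is the Dirichlet Green function, the equation means $u+Gf(u)=G\dot W$. It has a unique continuous solution \cite{BP}.

\begin{proposition}
For distinct points $x_1,\dots,x_d\in U$, the vector $F=(u(x_1),\dots,u(x_d))$ has a continuous density $p$, and for some $C>0$
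$$
C^{-1}e^{-C|y|^2}\leq p(y)\leq Ce^{-|y|^2/C},\qquad y\in\R^d.
$$
\end{proposition}

\textbf{Proof}. Let $G_u$ be the Green function of $-\Delta+f'(u)$. Then $0\leq G_u\leq G$, and $\sup_x\|G(x,\cdot)\|_{L^2}<\infty$ because $m\leq3$. By the implicit function theorem in $C(\overline U)$, $u$ is a $C^2$ function of $G\dot W$, and
$$
Du(x)=G_u(x,\cdot),\qquad D^2u(x)=-\int_UG_u(x,z)f''(u(z))\,G_u(z,\cdot)^{\otimes2}dz.
$$
Both are bounded by deterministic constants. So $F\in(\D^{2,\infty})^d$, and $\sigma_F$ and $|D^2F|$ are bounded. Now choose $\phi_i\in C_c^\infty(U)$ with $\phi_i(x_j)=\mathbf 1_{\{i=j\}}$. For $e=(e^1,\dots,e^d)\in\R^d$,
$$
|e^i|=|\<D(e\cdot F),-\Delta\phi_i+f'(u)\phi_i\>|\leq C|D(e\cdot F)|.
$$
Hence $\sigma_F$ is uniformly elliptic, and part $ii)$ of Theorem \ref{th-gauss} applies to $F-\E F$. $\square$

\appendix
\section{Condition (H1) for $k=\infty$}\label{app}

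Suppose that every $p^\theta$ is a Schwartz function. Then $\mu$ has all moments. Writing $p=(p^{1/m})^m$ with an integer $m>|\alpha|$, we get $|\partial^\alpha p|\leq Cp^{1-|\alpha|/m}$. Hence $\int|\partial^\alpha p/p|^qd\mu\leq C\int p^{1-q|\alpha|/m}dx$, which is finite when $m>q|\alpha|$. So (H1) holds.

Conversely, assume (H1) with $k=\infty$. Then $p$ is smooth in $O$. By Lemma \ref{lem-loc}, it is bounded and decreases faster than any power of $|x|$. Fix $q\geq2d$ and $x\in O$. Let $Q$ be the cube in part \textbf{B} of that lemma, whose half side $h$ satisfies $1/h\leq Cp(x)^{-2/q}$. For every multi-index $\alpha$, (H1) gives $\|\partial^\alpha p\|_{L^q(Q)}\leq Cp(x)^{1-1/q}$. By the Sobolev embedding on $Q$,
$$
|\partial^\alpha p(x)|\leq Ch^{-d/q}\|\partial^\alpha p\|_{W^{1,q}(Q)}\leq Cp(x)^{1-2/q},
$$
with $C$ independent of $x$. Since $q$ is arbitrary, the chain rule gives $|\partial^\alpha(p^\theta)|\leq Cp^{\theta/2}$ in $O$. So the derivatives of $p^\theta$, extended by $0$ outside $O$, are continuous and rapidly decreasing.

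Let $g$ be one of these extensions, and let $x\notin O$ and $y\in O$. Apply the mean value theorem between $y$ and the last point of the segment $[x,y]$ which is not in $O$. This shows that $g(y)=o(|y-x|)$ as $y\to x$, so $g$ is differentiable at $x$ with zero gradient. By induction $p^\theta\in C^\infty(\R^d)$, and it is a Schwartz function. $\square$

\end{document}
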